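# Multidimensional consistency forces linearity in dimension four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional lattice equation is called integrable if it can be imposed consistently on all facets of a $(d+1)$-cube. Nonlinear examples abound for $d=2$ and are rare for $d=3$. We prove that for $d\ge4$ every consistent scalar equation involving all vertices of the cube is linear up to local point transformations. No symmetry, multi-affinity or algebraicity is assumed, and lattice parameters are allowed. We prove the same for nondegenerate multi-component systems and for nondegenerate maps with scalar fields on faces. The main tool is a discrete conjugate net attached to each solution of a consistent system.

## 1. Introduction

Multidimensional consistency is the notion of integrability on which discrete differential geometry is built [5]. Bobenko and Schief [4] showed that many three-dimensional consistent systems are forms of one evolution of minors, the $M$-system. These include conjugate nets, line complexes, the hexahedron recurrence and the discrete CKP equation. A basic question is whether anything comparable exists in higher dimensions.

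The best previous results known to me are the following.

* Adler, Bobenko and Suris classified symmetric multi-affine equations with the tetrahedron property for $d=2$ [1], and equations of octahedron type for $d=3$ [2].
* Tsarev and Wolf [11] classified, by computer, multi-affine equations with full cubic symmetry for $d=3$. For $d=4$ they showed numerically that one equation, the $2\times2\times2\times2$ hyperdeterminant, is inconsistent [12].
* Petrera and Suris [10] classified a class of consistent three-dimensional maps, and noted that "no 4D map which would be 5D consistent is presently known".
* The related higher simplex equations have linear solutions [6], and nonlinear ones obtained by extending three-dimensional maps [9].

I know of no earlier general obstruction in any dimension $d\ge4$. We prove one in all these dimensions, for both vertex equations and maps.

### Definitions

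Everything is complex analytic. Put $N=d+1$ and $V=\{0,1\}^N$, with coordinates $t_1,\dots,t_N$. The facets *normal to* $i$ are $F_i^\varepsilon=\{t_i=\varepsilon\}$. An *$i$-edge* is an edge in direction $i$, a *square* is a two-dimensional face, and $|v|$ is the number of ones in the vertex $v$.

A **system** consists of fields $x_v\in\mathbb C^n$, $v\in V$, and one $\mathbb C^n$-valued equation $Q^F(x_v:v\in F)=0$ on each facet $F$. We work near a common solution at which all the matrices $\partial_vQ^F$, $v\in F$, are invertible.

Given the Cauchy data $(x_v)_{|v|\le N-2}$, the equations on the $F_i^0$ determine the $x_v$ with $|v|=N-1$. The $N$ remaining equations then give $N$ values of $x_{1\dots1}$. The system is **consistent** if these values coincide identically. It is **linearizable** if there are local changes of variables $X_v=f_v(x_v)$ after which all $2N$ equations define affine subspaces.

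A **scalar lattice equation** is a connected, locally closed hypersurface
$$\Sigma\subset\mathbb C^{\{0,1\}^d}\times\mathcal P^d,$$
locally given by $Q(x;\alpha_1,\dots,\alpha_d)=0$ with all $\partial_vQ\neq0$. Here $\mathcal P$ is a manifold of lattice parameters, possibly a point. Every irreducible polynomial involving all $2^d$ fields gives such a $\Sigma$ once a proper subvariety is removed.

To impose $\Sigma$ on the $N$-cube, attach a parameter $\alpha_j$ to each direction and identify $F_i^\varepsilon$ with $\{0,1\}^d$ by deleting $t_i$. Direction $j$ then occupies **slot** $j$ if $j<i$, and slot $j-1$ if $j>i$. The equation is consistent if the resulting system is consistent near some solution, for all nearby parameters. For a multivalued equation, one consistent branch is enough.

### Results

**Theorem 1.** *Let $d\ge4$. The system defined by any consistent scalar lattice equation is linearizable.*

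*More precisely, fix the parameters and label vertices by subsets of $\{1,\dots,N\}$. There are local coordinates $X_I=f_I(x_I)$ and a constant matrix $M$, with rows $1,\dots,N$ and columns $0,\dots,N$, such that the equations on $F_i^0$ and $F_i^1$ are*
$$\sum_{I\not\ni i}M^{iI,0I}X_I=0,\qquad \sum_{I\not\ni i}M^{iI,0I}X_{I\cup\{i\}}=0.\tag{1}$$
*Here $M^{iI,0I}$ is the minor with rows $i,I$ and columns $0,I$. Conversely, (1) is a consistent system whenever these minors are nonzero.*

So in dimension four and higher, the minors of [4] survive only as coefficients of linear equations.

**Corollary 1.** *Let $d\ge4$.*

(a) *If an irreducible multi-affine equation without parameters involves all vertices and is consistent, then one Möbius transformation of the field turns it into $\sum c_vx_v=c$ or $\prod x_v^{\pm1}=c$.*

(b) *The hyperdeterminant equation of format $2\times\dots\times2$ ($d$ factors) is inconsistent.*

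The next theorem allows any number of components and unrelated equations on the facets. For $v,w\in F$, define the **slope**
$$s^F_{vw}=(\partial_vQ^F)^{-1}\partial_wQ^F.$$
It depends only on the manifold $\{Q^F=0\}$. For an edge $e=vw$ we also write $s^F_e$.

**Theorem 2.** *Let $d\ge4$ and $n\ge1$. Suppose that in a consistent system $\det(s^F_e-s^{F'}_e)$ does not vanish identically on solutions, for every edge $e$ and all distinct facets $F,F'\supset e$. Then the system is linearizable.*

Now put scalar fields on the $(d-1)$-faces. A **lattice map** $R(y;\alpha)$ sends the fields $y_k$ on the faces $t_k=0$ of the $d$-cube to the fields $R_k$ on the faces $t_k=1$. It is analytic on a connected domain $\Omega$ in, or spread over, $\mathbb C^d\times\mathcal P^d$.

Call $R$ **nondegenerate** if none of the following vanishes identically for the Jacobian $J=(\partial R_l/\partial y_k)$: the entries, the $2\times2$ minors whose row and column sets meet, and the principal $3\times3$ minors. Consistency means that, when $R$ is imposed on all facets of the $N$-cube, the two values obtained on each face $t_j=t_l=1$ agree on an open set of data and parameters.

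**Theorem 3.** *Let $d\ge4$ and let $R$ be a consistent nondegenerate lattice map. Near a generic solution, with the parameters fixed, each field has a local coordinate such that the maps on all $2N$ facets are affine.*

**Corollary 2.** *Let $d\ge4$. Suppose a rational map $\mathsf S:\mathbb C^d\dashrightarrow\mathbb C^d$ solves the set-theoretic $d$-simplex equation, and no minor of its Jacobian vanishes identically. Then near a generic point $\mathsf S$ becomes affine after separate changes of its input and output variables.*

Section 8 shows that the bound $d\ge4$ is sharp and that the additional hypotheses cannot simply be dropped. Throughout Sections 2–7 we assume $N\ge5$.

## 2. The conjugate net of a consistent system

The solutions of a consistent system form a manifold $\mathcal X\subset(\mathbb C^n)^V$ of codimension $n(N+1)$. Fix a point of $\mathcal X$ with tangent space $T$, and put $W=(\mathbb C^n)^V/T$.

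Let $\varphi_v:\mathbb C^n\to W$ be induced by the inclusion of the $v$-th summand, and let $\theta^F:W\to\mathbb C^n$ be induced by $dQ^F$. Then $\theta^F\varphi_v$ is invertible for $v\in F$ and zero otherwise. For a face $G$, put $W_G=\sum_{v\in G}\operatorname{im}\varphi_v$.

**Lemma 1.** *For any $v\in G$, the space $W_G$ is the direct sum of the images of $\varphi_v$ and of the $\varphi_w$, where $w$ runs over the neighbours of $v$ in $G$. Moreover,*
$$W_G=\bigcap_{F\cap G=\emptyset}\ker\theta^F.\tag{2}$$

*Proof.* We use only $\dim W$ and the property of $\theta^F\varphi_v$ just stated, so we may reflect the cube and take $v=0$. Let $v_j$ be the neighbour of $0$ in direction $j$.

The map $\theta^{F_i^1}$ is injective on the image of $\varphi_{v_i}$. It kills the images of $\varphi_0$ and of the other $\varphi_{v_j}$. Hence
$$(z_0,\dots,z_N)\mapsto\varphi_0z_0+\sum_j\varphi_{v_j}z_j$$
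is injective, and by dimension it is an isomorphism onto $W$. In these coordinates
$$\ker\theta^{F_i^1}=\{z_i=0\},\qquad \ker\theta^{F_i^0}=\Big\{z_0+\sum_{j\ne i}s^{F_i^0}_{0v_j}z_j=0\Big\}.\tag{3}$$
So the right side of (2) is the stated direct sum. It both contains $W_G$ and is contained in it. ∎

For $n=1$, the points $[\varphi_v]\in\mathbb P(W)$ form a cube with planar quadrilaterals, that is, a discrete conjugate net [7]. For $n>1$ we get a Grassmannian net in the sense of [3].

Let $K_G\subset T$ consist of the vectors supported on $G$. If $\dim G=k$, Lemma 1 gives $\dim K_G=n(2^k-k-1)$. We record three consequences.

1. For a square $S$ and $v\in S$, the map $K_S\to\mathbb C^n$, $\xi\mapsto\xi_v$, is an isomorphism.
2. Let $e$ be an edge of a facet $F$ normal to $i$, and let $\hat e$ be the square swept out by $e$ in direction $i$. Restriction to $F$ identifies $K_{\hat e}$ with the space $K_e^F$ of vectors tangent to $\{Q^F=0\}$ and supported on $e$.
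3. A vector tangent to $\{Q^F=0\}$ and supported on a connected subgraph of $F$ is a sum of vectors from the $K_e^F$, with $e$ in that subgraph. To see this, eliminate the leaves of a spanning tree one at a time. In particular, $\mathcal X\to\{Q^F=0\}$ is a submersion.

For edges $e,f\subset F$, let $H^F(e,f)$ be the restriction of the Hessian $d^2Q^F$ to $K_e^F\times K_f^F$. If $e=vw$, a vector $\eta\in K_e^F$ has $\eta_v=-s_e^F\eta_w$. Differentiating $(\partial_vQ^F)s_e^F=\partial_wQ^F$ along $\xi$ gives
$$d^2Q^F(\xi,\eta)=(\partial_vQ^F)\,\xi(s_e^F)\,\eta_w.$$
Therefore
$$H^F(e,f)=0\iff ds_e^F\text{ vanishes on }K_f^F.\tag{4}$$

Finally, let $B:T\times T\to W$ be the second fundamental form of $\mathcal X$. Differentiating $Q^F=0$ twice along $\mathcal X$ gives
$$\theta^FB(\xi,\eta)=-d^2Q^F(\xi,\eta).\tag{5}$$
The right side is zero if $\xi$ or $\eta$ vanishes on $F$. By (2), for any squares $S,S'$,
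$$B(K_S,K_{S'})\subset W_S\cap W_{S'}.\tag{6}$$

This explains the critical dimension. For $n=1$, (6) involves two planes in $\mathbb P^{d+1}$. Two planes always meet when $d\le3$, but generally do not when $d\ge4$. The work in Theorem 1 lies in excluding special positions.

## 3. A criterion for linearity

Call two edges of $F$ **opposite** if a vertex of one is antipodal in $F$ to a vertex of the other. Opposite edges are either parallel or *skew*.

**Proposition 2.** *If $H^F(e,f)=0$ on $\mathcal X$ for all facets $F$ and all opposite edges $e,f\subset F$, then the system is linearizable.*

*Proof.* **Step 1: moving one square.** Fix a square $S$. The fibres of the map $\mathcal X\to(x_v)_{v\notin S}$ are manifolds tangent to $K_S$. Let $x(\tau)$ be a curve in such a fibre. Relabel the cube so that $S=\{t_3=\dots=t_N=1\}$.

The slope in $F_i^0$ of any edge at $0$ is constant along the curve. For $i\ge3$ this holds because $F_i^0$ misses $S$. For $i=1,2$ it follows from (4), since $S\cap F_i^0$ is opposite to every edge of $F_i^0$ at $0$.

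In the coordinates of (3), all the subspaces $\ker\theta^F$ are therefore constant. By (2), so is the image of each $\varphi_v$. Hence $\varphi_v(\tau)=\varphi_v(0)g_v(\tau)$ with $g_v(\tau)\in GL_n$ and $g_0=1$, and
$$s^F_{vw}(\tau)=g_v(\tau)^{-1}s^F_{vw}(0)\,g_w(\tau)\tag{7}$$
for all $F$ and all $v,w\in F$.

Every $v\notin S$ lies in a facet $F_k^0$ with $k\ge3$, on which nothing moves. Applying (7) to $s_{0v}^{F_k^0}$ gives $g_v=1$ for $v\notin S$.

**Step 2: slopes factor.** Let $vw$ be an edge of $F$, and let $f\subset F$ be an edge disjoint from it. Step 1 with $S=\hat f$ shows that $ds^F_{vw}$ vanishes on $K_f^F$. The graph $F\setminus\{v,w\}$ is connected, so $s^F_{vw}$ is a function of $x_v,x_w$ only.

Let $d_v$ be the differential in $x_v$, and consider the matrix-valued form
$$\mu_v=(d_vs^F_{vw})(s^F_{vw})^{-1}.$$
If $v\in S$ and $w\notin S$, then (7) gives $\mu_v(\dot x_v)=-\dot g_v$ at $\tau=0$. Any two neighbours of $v$ are avoided by some square through $v$, and $\dot x_v$ is arbitrary. So $\mu_v$ is independent of $F$ and $w$, and therefore depends on $x_v$ alone.

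Choose one pair $F,w$, freeze $x_w$ at a value $x_w^0$, and put $a_v(x_v)=s^F_{vw}(x_v,x_w^0)^{-1}$. Then $da_v=-a_v\mu_v$. For every facet $F$ and every edge $vw\subset F$, the matrix $a_vs^F_{vw}a_w^{-1}$ is thus independent of $x_v$. The same argument applied to its inverse shows that it is independent of $x_w$. Multiplying along paths, we see that it is constant for all $v,w\in F$.

**Step 3: integration.** Put $\omega_w=a_w(x_w)\,dx_w$. By Step 2, the tangent spaces of $\{Q^F=0\}$ are given by
$$\sum_{w\in F}C_w^F\omega_w=0$$
with constant invertible matrices $C_w^F$. Hence $\sum C_w^F\,d\omega_w=0$ on this manifold.

Evaluate this on $K_e^F\times K_{e'}^F$ for two distinct edges $e,e'$ at $w$. Only the term $w$ survives, so $d\omega_w=0$. The local coordinates defined by $dX_w=\omega_w$ make every equation affine. ∎

## 4. Cones, and the proof of Theorem 2

Let $k$ be a direction of a face $G$. Call $G$ **$k$-conical** if the spaces $W_g$, for all $k$-edges $g$ of $G$, contain a common nonzero vector, called an *apex*. For $n=1$ this says that the corresponding lines of the net are concurrent.

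**Lemma 3.** *Let $G$ be $k$-conical and let $g\subset G$ be a $k$-edge. If $F,F'\supset g$ are normal to directions of $G$, then $\det(s_g^F-s_g^{F'})=0$.*

*Proof.* Write $g=vw$, and write an apex as $\varphi_vp+\varphi_wq$. Each of $F,F'$ misses some $k$-edge of $G$, so $\theta^F$ and $\theta^{F'}$ kill the apex. Thus $p+s_g^Fq=p+s_g^{F'}q=0$, and necessarily $q\ne0$. ∎

**Lemma 4.** *In a facet $F$ normal to $i$, let $e$ be a $j$-edge with $t_m=b$, and let $f$ be an opposite $m$-edge with $t_j=a$, where $j\ne m$. If $H^F(e,f)\ne0$, then the face $\{t_j=a,\ t_m=b\}$ is $i$-conical.*

*Proof.* By (5) and (6), there is a nonzero $P\in W_{\hat e}\cap W_{\hat f}$. Every facet normal to a direction other than $i,j,m$ misses $\hat e$ or $\hat f$. So do $F_j^{1-a}$ and $F_m^{1-b}$. The corresponding maps $\theta$ all kill $P$. By (2), $P$ is an apex. ∎

**Lemma 5.** *Suppose that $H$ vanishes for all skew opposite pairs in all facets. Let $S,\bar S$ be antipodal squares with $B(K_S,K_{\bar S})\ne0$, and let $k$ be a direction not in $S$. Then the 3-face $C$ swept out by $\bar S$ in direction $k$ is $k$-conical.*

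*Proof.* Let $S$ have directions $i,j$. Let $S_1,\dots,S_4$ be the squares of $C$ containing direction $k$. We first show that $B(K_S,K_{S_r})=0$.

Say $S_r$ has directions $i,k$. By (2) and (6), $B(K_S,K_{S_r})\subset W_g$, where $g$ is the $i$-edge of $S$ with the same $t_j$ as $S_r$. The squares $S$ and $S_r$ meet each $F_i^\varepsilon$ in skew opposite edges. By (5), both $\theta^{F_i^0}$ and $\theta^{F_i^1}$ kill $B(K_S,K_{S_r})$. These two maps have no common kernel on $W_g$, which proves the claim.

Since $K_{\bar S}\subset K_C$, the four spaces $K_{S_r}$ do not span the $4n$-dimensional space $K_C$. So there is a nontrivial relation
$$\xi^1+\dots+\xi^4=0,\qquad \xi^r\in K_{S_r}.$$
Each $k$-edge of $C$ lies in exactly two of the $S_r$, and the two corresponding vectors cancel on it. In particular, all four vectors are nonzero.

For a $k$-edge $g=vw\subset S_r$, the vector $\varphi_v\xi^r_v+\varphi_w\xi^r_w\in W_g$ is nonzero. It only changes sign if we pass to the other square containing $g$. Because $\xi^r\in T$, it also only changes sign if we pass to the other $k$-edge of $S_r$. So it is an apex. ∎

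*Proof of Theorem 2.* By Lemma 3, at a generic point no face of dimension at least three is conical. Since $N-2\ge3$, Lemma 4 shows that $H$ vanishes for skew opposite pairs.

If $e,f$ are parallel and opposite, then $\hat e,\hat f$ are antipodal squares, and Lemma 5 with (5) gives $H^F(e,f)=0$. By continuity these identities hold on all of $\mathcal X$. Apply Proposition 2. ∎

## 5. Linearizability in Theorem 1

Now $n=1$ and all facets carry the same equation $\Sigma$. We let the parameters vary as well. Conicality of a face is a rank condition, so it is analytic, as is the vanishing of each $H^F(e,f)$. Pass to an open set of solutions and parameters on which each of these finitely many conditions holds everywhere or nowhere. We use three facts.

**Transfer.** *Whether $H^F(e,f)$ vanishes depends only on the positions of $e,f$ in the standard $d$-cube, and not on $F$.*

Indeed, our open set maps onto an open subset of $\Sigma$ under restriction to any facet. Since $\Sigma$ is connected, the identity (4) on such a subset extends to all of $\Sigma$.

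**Vanishing.** *Let $G$ be $k$-conical, let $g\subset G$ be a $k$-edge, and let $F\supset g$ be normal to a direction of $G$. Let $f\subset F$ be an edge. Suppose that, for some direction $l$ of $G$, the coordinate $t_l$ takes different constant values on $g$ and $f$. Then $H^F(g,f)=0$.*

Indeed, let $F'\supset g$ be normal to $l$. Lemma 3 gives $s_g^F=s_g^{F'}$ identically. The right side is constant along $K_{\hat f}$, because $\hat f$ misses $F'$. Now use (4).

**Three consecutive directions.** Given adjacent slots $\sigma,\sigma'$, define
$$(i,j,k)=\begin{cases}(\sigma,\sigma+1,\sigma+2)&\text{if }\sigma'=\sigma+1,\\ (\sigma+1,\sigma,\sigma-1)&\text{if }\sigma'=\sigma-1.\end{cases}\tag{8}$$
If any one of $i,j,k$ is deleted, the other two, in the listed order, occupy slots $\sigma,\sigma'$. The slots of all other directions do not depend on which of the three is deleted.

### Skew pairs

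Suppose $H\ne0$ for a skew opposite pair $e,f$, whose directions have slots $\sigma,\rho$. Exchanging $e$ and $f$ if necessary, we may assume that $\sigma$ has an adjacent slot $\sigma'\ne\rho$. Define $i,j,k$ by (8), and place $e,f$ in $F=F_i^0$.

Let $m$ be the direction in slot $\rho$. Then $e$ is a $j$-edge with $t_m=b$, say, and $f$ is an $m$-edge with $t_j=a$. Let $L$ be the set of directions other than $i,j,m$. It contains $k$, and since $N\ge5$ it contains another direction $l$. By Lemma 4,
$$G=\{t_j=a,\ t_m=b\}$$
is $i$-conical.

**Claim 1.** *No face $G'=\{t_h=c,\ t_m=b\}$ with $h\in L$ is $i$-conical.*

Suppose one is. The faces $G,G'$ share $2^{N-4}\ge2$ $i$-edges, and distinct $i$-edges give distinct lines in $\mathbb P(W)$. So $G$ and $G'$ have a common apex $P$.

Every facet normal to a direction other than $i,m$ misses some $i$-edge of $G$ or $G'$, and so does $F_m^{1-b}$. The corresponding maps $\theta$ kill $P$. By (2), the whole facet $\{t_m=b\}$ is $i$-conical.

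Now transfer $e,f$ to $F_j^0$. There $e$ becomes an $i$-edge with $t_m=b$, and the two edges still have different values of $t_l$. Both $j$ and $l$ are directions of $\{t_m=b\}$. Vanishing gives $H=0$, a contradiction.

**Claim 2.** *Let $D=F\cap\{t_m=b\}$. Then $H^F(e',f)\ne0$ for every $j$-edge $e'\subset D$ disjoint from $f$.*

Let $o$ be the vertex $f\cap D$, and let $\bar o$ be its antipode in $D$. Then $\bar o\in e$ and $t_j(\bar o)=1-a$. Fix $0\ne\eta\in K_f^F$ and put $\kappa(v)=d^2Q^F(\eta,\partial_v)$ for $v\in D$.

Let $S\subset D$ be a square not containing $o$. By (2), $W_{\hat f}\cap W_D=W_o$. Some facet contains $o$ and misses $S$, so $W_o\cap W_S=0$. Hence $W_{\hat f}\cap W_S=0$, and (5) and (6) give
$$\sum_{v\in S}\xi_v\kappa(v)=0\qquad(\xi\in K_S).$$

By Lemma 1, we can choose $\lambda\in W^*$ with $\lambda(\varphi_v)=\kappa(v)$ at $\bar o$ and at its neighbours in $D$. The function $v\mapsto\lambda(\varphi_v)$ satisfies the same relations on squares, and all four coefficients $\xi_v$ in each relation are nonzero. Induction on the distance from $\bar o$ gives $\lambda(\varphi_v)=\kappa(v)$ on $D\setminus\{o\}$.

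So, for an edge $e'\subset D\setminus\{o\}$,
$$H^F(e',f)=0\iff\lambda|_{W_{e'}}\text{ is a multiple of }\theta^F|_{W_{e'}}.\tag{9}$$
Subtracting a multiple of $\theta^F$ from $\lambda$ preserves (9). We may therefore assume $\lambda(\varphi_{\bar o})=0$.

For $h\in L$, the $h$-edge at $\bar o$ is skew opposite to $f$. By Lemma 4 and Claim 1, $H$ vanishes for this pair. By (9), $\lambda$ vanishes at the neighbour of $\bar o$ in direction $h$. Lemma 1 now shows that $\lambda=\gamma\,\theta^{F_j^a}$ on $W_D$ for some scalar $\gamma$. We have $\gamma\ne0$ because $H^F(e,f)\ne0$.

The form $\theta^{F_j^a}$ vanishes at exactly one end of each $j$-edge of $D$, while $\theta^F$ vanishes at neither. Claim 2 follows from (9).

To finish, choose a $j$-edge $e'\subset D$ with $t_k=a$ and $t_l\ne t_l(f)$. Claim 2 gives $H^F(e',f)\ne0$. Transfer this pair to $F_k^0$. There $e'$ becomes an $i$-edge with $t_j=a$ and $t_m=b$, so it lies in $G$. The two edges still have different values of $t_l$, and $k,l$ are directions of $G$. Vanishing gives $H=0$, a contradiction.

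Hence $H$ vanishes for all skew opposite pairs.

### Parallel pairs

Suppose $H\ne0$ for a parallel opposite pair $e,f$ in slot $\sigma$. Choose an adjacent slot $\sigma'$, define $i,j,k$ by (8), and place the pair in $F_k^0$. Then $\hat e,\hat f$ are antipodal squares with directions $i,k$. By (5) and Lemma 5, the 3-face $C\supset\hat e$ with directions $i,j,k$ is $j$-conical.

Transfer the pair to $F_i^0$. There $e$ becomes a $j$-edge of $C$, and $f$ becomes a $j$-edge with the other value of $t_k$. Vanishing gives $H=0$, a contradiction.

So $H$ vanishes for all opposite pairs, on all of $\Sigma$. By Proposition 2, the system is linearizable near the original solution. ∎

## 6. The normal form and Corollary 1

*End of the proof of Theorem 1.* Translate the linearizing coordinates so that the equations are homogeneous. Let the $i$-th row of $M$ be the form $\theta^{F_i^0}$ in the coordinates $z_0,\dots,z_N$ of Lemma 1. Define $\psi_I\in\mathbb C^{N+1}$ by
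$$\lambda(\psi_I)=\det\begin{pmatrix}\lambda_0&(\lambda_k)_{k\in I}\\ (M_{j0})_{j\in I}&(M_{jk})_{j,k\in I}\end{pmatrix}$$
for every row vector $\lambda$.

The vector $\psi_I$ is killed by the rows $j\in I$ of $M$ and by the coordinates $z_j$ with $1\le j\le N$, $j\notin I$. By (2), these $N$ forms cut out the line spanned by $\varphi_I$. They are therefore independent, so $\psi_I$ is a nonzero multiple of $\varphi_I$. Rescale $X_I$ so that $\varphi_I=\psi_I$.

For $i\notin I$, row $i$ of $M$ takes the value $M^{iI,0I}$ on $\psi_I$. Expansion along the first row gives $z_i(\psi_{I\cup\{i\}})=-M^{iI,0I}$. This proves (1).

Conversely, for any $M$, the equations (1) follow from the $N+1$ equations $\sum_IX_I\psi_I=0$. Their solution space thus has dimension at least $2^N-N-1$, the number of Cauchy data. If the minors are nonzero, a solution is determined by its Cauchy data. So all Cauchy data extend. ∎

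*Proof of Corollary 1.* (a) Locally the equation is $\sum f_v(x_v)=0$. With the other fields frozen, $f_v(x_v)+f_w(x_w)=c$ defines a Möbius map for all $c$ in an open set. So translations of $f_v$ act on $x_v$ by Möbius maps, and $q_v=1/f_v'$ is a polynomial of degree at most two.

For an edge $vw$ we have $s_{vw}=q_v/q_w$. Thus $q_v'/q_v$ is a derivative of $\log s_{vw}$. By analytic continuation, the same $q_v$, up to a constant factor, serves on all of $\Sigma$.

The linearizing coordinate at a vertex of the $N$-cube is shared by all facets through it. Hence $q_v$ and $q_{v'}$ are proportional whenever the binary words $v,v'$ arise from one word of length $N$ by deleting a letter. Repeatedly appending $0$ and deleting the first letter connects every word to $0\dots0$. So all $q_v$ are proportional to one polynomial $q$.

A Möbius transformation takes $q\,\partial_x$ to a multiple of $\partial_x$ or of $x\partial_x$. The equation becomes $\sum c_vx_v=c$ or $\prod x_v^{c_v}=c$. In the second case the Möbius property forces $c_v=\pm c_w$.

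(b) The hyperdeterminant defines the irreducible hypersurface dual to the Segre variety. By biduality [8], its gradient at a generic point is a generic tensor of rank one. So parallel edges have equal slopes.

If the equation were linearizable, each slope would depend only on the two fields of its own edge. All slopes would then be constant, and the gradient would have constant direction. This is a contradiction. ∎

## 7. Maps

### Proof of Theorem 3

Let $y_{ik}=y_{ki}$ be the field on $\{t_i=t_k=0\}$. These are the Cauchy data. The map on $F_i^0$ produces the fields $z_{il}$ on $\{t_i=0,\ t_l=1\}$. Put
$$J^i_{lk}=\partial z_{il}/\partial y_{ik},\qquad u^i_{lk}=J^i_{lk}/J^i_{ll}.$$
A quantity with superscript $i$ depends only on $(y_{ik})_{k\ne i}$ and the parameters.

The map on $F_j^1$ has inputs $(z_{ij})_{i\ne j}$. Their Jacobian with respect to $(y_{ij})_{i\ne j}$ is diagonal and generically invertible. We may therefore assume that the minors in the definition of nondegeneracy are nonzero on all facets.

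**Step 1: a four-term identity.** Fix $j\ne l$. Differentiating the consistency condition on $\{t_j=t_l=1\}$ gives
$$\sum_{i\ne j}a_i\,dz_{ij}=\sum_{i\ne l}b_i\,dz_{il},$$
with all the displayed coefficients nonzero. Put $\zeta_{ik}=a_iJ^i_{jk}-b_iJ^i_{lk}$, omitting the first term if $i=j$ and the second if $i=l$. The coefficient of $dy_{ik}$ gives $\zeta_{ik}+\zeta_{ki}=0$.

Rescale the relation so that $\zeta_{lj}=a_lJ^l_{jj}=1$. Then, for $i\ne j,l$,
$$\zeta_{ij}=u^j_{li},\qquad\zeta_{il}=-u^l_{ji}.\tag{10}$$

Let $i,j,k,l$ be distinct. Restricted to the columns $j,l,k$, the rows $j,l$ of $J^i$ span a plane $Z_k=p^iZ_j+q^iZ_l$. Nondegeneracy gives $p^iq^i\ne0$. Define $p^k,q^k$ in the same way, with $i$ and $k$ exchanged. Then $\zeta_{ik}+\zeta_{ki}=0$ reads
$$u^j_{li}\,p^i-u^l_{ji}\,q^i+u^j_{lk}\,p^k-u^l_{jk}\,q^k=0.\tag{11}$$

**Step 2: a fifth direction.** Fix $m\notin\{i,j,k,l\}$ and write $D_h=\partial/\partial y_{hm}$. For $h\in\{i,j,k,l\}$, the operator $D_h$ acts in (11) only on the factors with superscript $h$. Applying $D_j$, $D_iD_j$ and $D_i$ gives
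$$
\begin{aligned}
(D_ju^j_{li})\,p^i+(D_ju^j_{lk})\,p^k&=0,\\
(D_ju^j_{li})(D_ip^i)&=0,\\
u^j_{li}\,D_ip^i-u^l_{ji}\,D_iq^i&=0.
\end{aligned}\tag{12}
$$
By the first identity, whether $D_ju^j_{li}$ vanishes identically does not depend on $i\notin\{j,l,m\}$. If it does, call row $l$ of $J^j$ *fixed*.

The rows $j,k,l$ of $J^i$, restricted to the same three columns, are the vertices of a nondegenerate triangle $\triangle_i\subset\mathbb P^2$. Call a vertex or side fixed if it is independent of $y_{im}$. For vertices this agrees with the previous definition. The following two statements hold for all permutations of $i,j,k,l$.

**(A)** *If a vertex of $\triangle_i$ is fixed, so are the two sides through it.*

Indeed, the side $jl$ contains the point
$$(\zeta_{ij}:\zeta_{il}:\zeta_{ik})=\big(u^j_{li}:-u^l_{ji}:-u^j_{lk}p^k+u^l_{jk}q^k\big).$$
This point is independent of $y_{im}$. It differs from both vertices $j,l$, because $a_ib_i\ne0$.

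**(B)** *If the side $jl$ of $\triangle_i$ is not fixed, then vertex $l$ of $\triangle_j$ and vertex $j$ of $\triangle_l$ are fixed.*

Indeed, the third identity in (12) gives $D_ip^i\not\equiv0$, and the second then gives $D_ju^j_{li}=0$. Exchange $j$ and $l$ for the other assertion.

By (A), a triangle with two fixed vertices is entirely fixed. So either all rows of $J^i$ other than row $m$ are fixed, or at most one is. In the latter case call $i$ *moving*.

**Step 3: no direction is moving.** We claim that, for distinct slots $r,s,\mu$, the ratio $u_{rs}=J_{rs}/J_{rr}$ of the map $R$ is independent of $y_\mu$.

Suppose this fails for some $\mu$. Since $\Omega$ is connected, $i$ is moving whenever $m$ has slot $\mu$ in $F_i^0$. Moreover, the fixed row, if there is one, has the same slot $\nu$ for all such $i$.

We can choose $m$ so that there are at least three such $i$. If $N-\mu\ge3$, take $m=\mu$ and $i>\mu$. Otherwise $\mu\ge3$, and we take $m=\mu+1$ and $i\le\mu$. Choose three such directions and any fourth direction other than $m$. Call them $i,j,k,l$, with $i$ among the first three.

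Some side of $\triangle_i$, say $jl$, is not fixed. By (B), vertex $l$ of $\triangle_j$ and vertex $j$ of $\triangle_l$ are fixed. At least one of $j,l$ is moving, say $j$. By (A), the sides $li$ and $lk$ of $\triangle_j$ are fixed, so the side $ik$ is not. By (B), vertex $k$ of $\triangle_i$ and vertex $i$ of $\triangle_k$ are fixed.

The fixed rows of the three chosen facets therefore correspond to three different directions. But only the directions $\nu$ and $\nu+1$ can occupy slot $\nu$. This contradiction proves the claim.

**Step 4: each output is additive.** From now on fix the parameters. By Step 3, $u_{rs}=u_{rs}(y_r,y_s)$. The vector fields $\partial_s-u_{rs}\partial_r$ annihilate $R_r$. Their commutators are multiples of $\partial_r$ that annihilate $R_r$, so they vanish.

This says that $\partial_r\log u_{rs}$ is independent of $s$, and hence depends on $y_r$ only. So $u_{rs}=\psi_{rs}'(y_s)/\psi_{rr}'(y_r)$ for suitable functions $\psi_{rs}$, and
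$$R_r=\Phi_r\Big(\sum_s\psi_{rs}(y_s)\Big).\tag{13}$$

**Step 5: common coordinates.** Reparametrize each $z_{ij}$ so that $z_{ij}=\sum_k\psi^i_{jk}(y_{ik})$. Then $J^i_{jk}$ depends only on $y_{ik}$, and Step 1 remains valid. Solving (10) for $a_i,b_i$, and using $a_l=1/J^l_{jj}$, shows that $a_i/a_l$ depends only on $y_{ij},y_{il},y_{jl}$.

On the other hand, (13) on $F_j^1$ gives $a_i/a_l=g_i(z_{ij})/g_l(z_{lj})$. Let $k$ be a fourth direction. Varying $y_{ik}$ changes $z_{ij}$ but not $z_{lj}$, so $g_i$ is constant. Varying $y_{lk}$ shows that $g_l$ is constant. So each output on $F_j^1$ is a function of a linear form in the inputs with constant coefficients.

It follows that the ratios $J_{rs}J_{r's'}/(J_{rs'}J_{r's})$ are independent of the fields on $F_j^1$. These ratios are unaffected by reparametrization, and the argument applies to an open set of parameters. So they are independent of the fields on all of $\Omega$.

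On $F_i^0$ this says that, for fixed $i,k$, the derivatives of the $\psi^i_{jk}$ are proportional. Hence there are coordinates $Y_{ik}(y_{ik})$ in which all the $z_{ij}$ are affine.

It remains to match coordinates between facets. The field on $\{t_j=t_l=1\}$ has two coordinates
$$U=\sum_{i\ne j}A_iz_{ij},\qquad \tilde U=\sum_{i\ne l}\tilde A_iz_{il},$$
with nonzero constant coefficients. Write $U=\Phi(\tilde U)$. Both $U$ and $\tilde U$ are sums of functions of single Cauchy variables. The mixed derivative in $y_{jl}$ and $y_{il}$, for $i\ne j,l$, gives
$$0=\Phi''\cdot\tilde A_jJ^j_{ll}\cdot\tilde A_iJ^i_{ll}.$$
So $\Phi$ is affine. The derivative in $y_{jl}$ then shows that $J^l_{jj}/J^j_{ll}$ is constant, so $Y_{lj}$ and $Y_{jl}$ are affinely related. In the coordinates $Y$, $z$ and $U$, all $2N$ maps are affine. ∎

### Proof of Corollary 2

The $d$-simplex equation is
$$\mathsf S^N\circ\dots\circ\mathsf S^1=\mathsf S^1\circ\dots\circ\mathsf S^N,$$
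where $\mathsf S^i$ acts as $\mathsf S$ on the variables $(y_{ik})_{k\ne i}$, ordered by $k$.

Put the left copy of $\mathsf S^i$ on the facet $t_i\equiv i\pmod 2$, and the right copy on the opposite facet. Each variable $y_{ik}$ takes four values: an initial one, a final one and two intermediate ones. Each value belongs to one copy of $\mathsf S^i$ and one copy of $\mathsf S^k$. Put it on the intersection of their facets.

For either copy of $\mathsf S^i$, the input in direction $k$ is shared with the left copy of $\mathsf S^k$ if $k<i$, and with the right copy if $k>i$. So in every facet, the input in slot $\sigma$ lies on the face whose coordinate is $\sigma\bmod2$.

Exchanging inputs and outputs in the odd slots therefore gives the same lattice map $R$ on all facets. It is defined on a Zariski open part of the graph of $\mathsf S$. The minors of the Jacobians of $R$ and $\mathsf S$ are, up to signs and a common factor, Plücker coordinates of the same tangent space. So $R$ is nondegenerate.

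The generic configurations on the $N$-cube form a manifold of dimension $\binom N2$. They are locally determined by the $\binom N2$ Cauchy data for $R$. Hence these data fill an open set, and $R$ is consistent. Apply Theorem 3. ∎

## 8. Sharpness and scope

**Dimension three.** The discrete BKP equation
$$xx_{123}-x_1x_{23}+x_2x_{13}-x_3x_{12}=0$$
is consistent [1]. The slope of an edge is, up to sign, the ratio of the fields on the antipodal edge of the facet. So it is not linearizable, although it satisfies the slope condition of Theorem 2. The symmetric discrete Darboux map [10] is consistent and nondegenerate, but not linearizable. All three theorems therefore fail for $d=3$.

**Unrelated equations.** Write $\Delta_k$ for the forward difference in direction $k$. On each facet normal to $k\ge2$, set the $d$-fold mixed difference of $x$ to zero. On the two facets normal to $1$, impose, near $x=0$,
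$$\Delta_2\Delta_3\cdots\Delta_Nx=(\Delta_3\cdots\Delta_Nx)^2.$$
The linear equations have rank $N$, and they make the two nonlinear equations equivalent. So the system is consistent. It is not linearizable, since $H\ne0$ for two distinct $2$-edges. Thus Theorem 2 needs a hypothesis even for $n=1$.

**Several components.** Impose on all facets the pair
$$\Delta_1\cdots\Delta_dx=0,\qquad\Delta_1\cdots\Delta_dy=(\Delta_2\cdots\Delta_dx)^2.$$
The equations for $x$ make the right side equal on opposite facets. So the system is consistent, and again it is not linearizable. Thus Theorem 1 does not extend to systems without a condition excluding such triangular examples.

**Degenerate maps.** The product of a tetrahedron map with the identity solves the 4-simplex equation [9]. So Corollary 2 needs a condition on the Jacobian.

We have not treated equations that omit vertices of the cube, or maps with several fields per face. The classification of cube equations for $d=3$ also remains open. The conjugate net of Section 2 exists in that case too.
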